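\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\KK}{\mathbb K}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\bb}{\mathfrak b}
\newcommand{\vv}{\mathrm v}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\chara}{char}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Conjecture}[Theorem]{Conjecture}

\begin{document}
\title[Connected domination and regularity]{Connected domination and the regularity of binomial edge ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Ambhore, Saha and Sengupta that the $\vv$-number of a binomial edge ideal $J_G\subset S$ is at most $\reg(S/J_G)$. More strongly, no minimal connected dominating set of a connected graph with at least two vertices has more than $\reg(S/J_G)$ elements. Both statements follow from new bounds for the regularity, valid also for generalized binomial edge ideals, in terms of the Betti numbers of a Stanley--Reisner ring attached to the connected dominating sets. The same bounds characterize the generalized binomial edge ideals of maximal regularity, which answers a question of Jayanthan and Kumar. Finally, we compute the regularity for split graphs and deduce that the regularity of $J_G$ can depend on the characteristic of the field.
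\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

Fix a field $\KK$, an integer $m\geq 2$, and a finite simple graph $G$ whose vertex set $V$ has $n\geq 1$ elements. In the polynomial ring $S=\KK[x_{iv}:1\leq i\leq m,\ v\in V]$, consider the ideal
\[
J_{m,G}=(x_{iu}x_{jv}-x_{ju}x_{iv}~:~1\leq i<j\leq m,~\{u,v\}\in E(G)).
\]
For $m=2$ this is the \emph{binomial edge ideal} $J_G$ of Herzog, Hibi, Hreinsd\'ottir, Kahle and Rauh \cite{HHHKR} and of Ohtani \cite{O}. For arbitrary $m$ it is the \emph{generalized binomial edge ideal} of Rauh \cite{R}. One of its minimal primes, denoted by $P_\emptyset$, is the ideal of the graph obtained by completing each connected component of $G$.

Many upper bounds for the Castelnuovo--Mumford regularity of these ideals are known; see the survey \cite{JK}. Lower bounds are fewer. Matsuda and Murai \cite{MM} showed that $\reg(S/J_G)$ is at least the length of any induced path of $G$, and LaClair \cite{La} extended this to suitable systems of induced paths. For trees, the number of internal vertices plus one is a lower bound \cite{JNR}. There is also a formula of \`Alvarez Montaner \cite{A} for the local cohomology of $S/J_G$, in terms of the topology of a poset of prime ideals.

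A lower bound of a different nature was proposed by Ambhore, Saha and Sengupta. For a graded ideal $I$ and an associated prime $P$ of $I$, let $\vv_P(I)$ be the least degree of a form $f$ with $I:f=P$. The minimum of these numbers is the \emph{$\vv$-number} $\vv(I)$, introduced in \cite{CSTVV}. It can exceed the regularity of the quotient ring, even for monomial edge ideals \cite{JV}. We write $\vv_\emptyset$ for $\vv_{P_\emptyset}$.

\begin{Conjecture}\label{conj}
\cite[Section~5]{ASS}
For every graph $G$ one has $\vv_\emptyset(J_G)\leq\reg(S/J_G)$, and hence $\vv(J_G)\leq \reg(S/J_G)$.
\end{Conjecture}

If $G$ is connected and not complete, then $\vv_\emptyset(J_G)$ is the connected domination number of $G$, by \cite[Theorem~3.2]{JS}; see also \cite[Theorem~3.6]{ASS}, and \cite{SZ} for arbitrary $m$. The conjecture was verified in \cite{ASS} for chordal graphs and for some other classes, including whisker graphs. Later, $\vv$-numbers of several families were computed in \cite{DJS,KPT,L1,SZ}, related ideals were treated in \cite{KL}, and combinatorial bounds for $\vv(J_G)$ are the subject of \cite{L2}. To our knowledge, Conjecture~\ref{conj} has remained open in general. Here we prove it in a stronger form, for all $m$ and over every field.

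Our starting point is the method by which Saeedi Madani and Kiani \cite{SK} found the regularity for a join of two graphs. They divide the minimal primes into two groups, write $J_G=Q\cap Q'$ accordingly, and pass to the short exact sequence of this intersection. We use such a decomposition twice: first to separate $P_\emptyset$ from the rest of the ideal, and then to break up the rest, one vertex at a time. Because of possible cancellations, sequences of this kind usually give only upper bounds. The new point is that no cancellation occurs in the part of local cohomology that has degree $-1$ in the first row of variables. This part is governed by the connected dominating sets of $G$, and it yields lower bounds.

The sections are arranged in the following way. In Section~\ref{bounds} we define an invariant $\rho_m(G)$ of a connected graph and prove that
\[
\rho_m(G)\leq\reg(S/J_{m,G})\leq\max\{\rho_m(G),n-2\}.
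\]
We also show that $\rho_m(G)$ is at least the size of every minimal connected dominating set. In Section~\ref{vnumber} we deduce Conjecture~\ref{conj}, together with a common extension of the lower bounds of \cite{MM} and \cite{JNR}. Section~\ref{further} treats two other problems. Answering a question from \cite{JK}, we show that a connected graph satisfies $\reg(S/J_{m,G})=n-1$ exactly when at most $m$ of its vertices are not cut points. Then we give a formula for the regularity for split graphs. It produces a graph on $16$ vertices for which $\reg(S/J_G)$ is $5$ in characteristic~$2$ and $4$ otherwise. The dependence of the regularity on the characteristic was recorded as unknown in \cite{KK}.

Throughout, $G[W]$ is the subgraph induced on $W\subseteq V$, we put $G\setminus v=G[V\setminus\{v\}]$, and $N(v)$ is the set of neighbors of $v$.

\section{Regularity in terms of connected dominating sets}\label{bounds}

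A non-empty set $D\subseteq V$ is a \emph{connected dominating set} of $G$ if $G[D]$ is connected and every vertex outside $D$ has a neighbor in $D$. Such sets exist exactly when $G$ is connected, and every superset of one is again one. For connected $G$, let $\gamma_c(G)$ and $\Gamma_c(G)$ be the smallest and the largest size of an inclusion-minimal connected dominating set.

Put $R=\KK[t_v:v\in V]$ and $t_W=\prod_{v\in W}t_v$. Let $I_G\subset R$ be generated by the monomials $t_D$, where $D$ is a connected dominating set. For connected $G$,
\[
\Sigma_G=\{V\setminus D~:~D\text{ is a connected dominating set of }G\}
\]
is a simplicial complex. Its Stanley--Reisner ring is $\KK[\Sigma_G]=R/I_G^\vee$, where $I_G^\vee$ is the Alexander dual of $I_G$. For $U\subseteq V$, let $\beta_{i,U}$ be the $i$-th Betti number of this $R$-module in the multidegree of $t_U$. We set
\[
\rho_m(G)=\max\{\,i+\min\{m,\,n-|U|\}-1~:~\beta_{i,U}\neq 0,~U\neq V\,\}.
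\]
The maximum is over a non-empty set, since $\beta_{0,\emptyset}=1$. This section is devoted to the following theorem.

\begin{Theorem}\label{main}
Let $G$ be a connected graph with $n\geq 2$ vertices, and let $m\geq 2$. Then
\begin{enumerate}
\item[{\em(a)}] $\rho_m(G)\geq\pd\KK[\Sigma_G]\geq\Gamma_c(G)$;
\item[{\em(b)}] $\rho_m(G)\leq\reg(S/J_{m,G})\leq\max\{\rho_m(G),n-2\}$.
\end{enumerate}
\end{Theorem}

We first collect the tools for the proof. Until the proof itself, we also allow $m=1$, in which case $S=R$ and $J_{1,G}=0$.

Let $\mm$ and $\nn$ be the graded maximal ideals of $S$ and $R$. For $T\subseteq V$, put $\mm_T=(x_{iv}:1\leq i\leq m,\ v\in T)$, and write $\mm_v=\mm_{\{v\}}$. Besides the standard grading, we use the $\ZZ^V$-grading in which $x_{iv}$ and $t_v$ have degree $e_v$. We also use the grading by \emph{weight}, which is the total degree in the variables $x_{1v}$ of the first row. Recall that $\reg M=\max\{j+d:H^j_\mm(M)_d\neq 0\}$.

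For a simplicial complex $\Sigma$ on $V$ and $U\subseteq V$, let $\Sigma|_U$ consist of the faces contained in $U$. We use the following classical facts, due to Hochster and Terai.

\begin{Theorem}\label{classical}
{\em(see \cite[Chapters~5 and~13]{MS})}
Let $\Sigma$ be a non-void simplicial complex on $V$.
\begin{enumerate}
\item[{\em(a)}] The Betti numbers of $\KK[\Sigma]$ lie in squarefree multidegrees, and $\beta_{i,U}(\KK[\Sigma])=\dim_\KK\widetilde H_{|U|-i-1}(\Sigma|_U;\KK)$.
\item[{\em(b)}] $H^j_\nn(\KK[\Sigma])_a=0$ unless $a\leq 0$. Moreover, $\depth\KK[\Sigma]\geq r$ if and only if $\widetilde H_i(\lk F;\KK)=0$ for all $F\in\Sigma$ and all $i<r-|F|-1$.
\item[{\em(c)}] A non-zero proper squarefree monomial ideal $I$ satisfies $\reg I=\pd(R/I^\vee)$.
\end{enumerate}
\end{Theorem}

The next observation also follows from the primary decompositions in \cite{HHHKR,R}.

\begin{Lemma}\label{degree}
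Let $a\in\NN^V$ have support $W$. Then $(J_{m,G})_a$ depends only on the partition of $W$ into the connected components of $G[W]$.
\end{Lemma}

\begin{proof}
Let $H$ be the graph on $V$ whose edges are the pairs lying in one component of $G[W]$. We show that $(J_{m,G})_a=(J_{m,H})_a$. Generators involving a vertex outside $W$ do not contribute in degree $a$, which gives the inclusion $\subseteq$.

The space $(J_{m,H})_a$ is spanned by differences $\mu-\mu'$ of monomials of degree $a$, where $\mu'$ arises from $\mu$ by exchanging the row indices of two factors $x_{iu}$ and $x_{jv}$ with $\{u,v\}\in E(H)$. Choose a path from $u$ to $v$ in $G[W]$, and choose a factor of $\mu$ at each of its interior vertices. Modulo $J_{m,G}$, the row indices at consecutive vertices of the path may be exchanged. Adjacent transpositions generate the symmetric group, so $\mu-\mu'\in J_{m,G}$.
\end{proof}

Let $B=\KK[z_1,\ldots,z_m]$, with graded maximal ideal $\bb$. For a graded ideal $I\subseteq R$, put $I\#B=\bigoplus_d I_d\otimes_\KK B_d$. This is an $S$-module through $x_{iv}\mapsto t_vz_i$, and weight corresponds to the degree in $z_1$. If $G$ is complete, then $S/J_{m,G}$ is the Segre ring $R\#B$. We need a form of the K\"unneth formula of Goto and Watanabe \cite{GW}.

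\begin{Lemma}\label{segre}
For a graded ideal $I\subseteq R$ there are weight-preserving isomorphisms
\[
H^j_\mm(I\#B)_d\cong
\begin{cases}
H^j_\nn(I)_d\otimes B_d&\text{if }d\geq 0,\\
H^{j-m+1}_\nn(I)_d\otimes H^m_\bb(B)_d&\text{if }d<0.
\end{cases}
\]
\end{Lemma}

\begin{proof}
Let $L=I\otimes_\KK B$, a bigraded module over $R\otimes_\KK B$. The elements $t_vz_i$ generate the intersection of the extensions of $\nn$ and $\bb$. The \v Cech complex on these elements shows that the left side is the part of bidegree $(d,d)$ of $H^j_{\nn\cap\bb}(L)$. Now use the Mayer--Vietoris sequence
\[
H^j_{\nn+\bb}(L)\to H^j_\nn(L)\oplus H^j_\bb(L)\to H^j_{\nn\cap\bb}(L)\to H^{j+1}_{\nn+\bb}(L)\to\cdots,
\]
where $H^j_\nn(L)=H^j_\nn(I)\otimes B$, $H^j_\bb(L)=I\otimes H^j_\bb(B)$ and $H^{j+1}_{\nn+\bb}(L)=H^{j-m+1}_\nn(I)\otimes H^m_\bb(B)$. In bidegree $(d,d)$, the modules supported on $\bb$ and on $\nn+\bb$ vanish if $d\geq 0$. The modules supported on $\nn$ and on $\bb$ vanish if $d<0$.
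\end{proof}

The monomials in $z_1,\ldots,z_m$ with all exponents negative form a basis of $H^m_\bb(B)$. Thus this module lives in degrees $\leq -m$ and in negative weights. If $m\geq 2$, it has a non-zero element of weight $-1$ in every degree $d\leq -m$. Taking $I=R$, we see that the local cohomology of $R\#B$ lives in negative weights, and that $\reg(R\#B)=\min\{m,n\}-1$.

We now introduce the ideal to be decomposed. For any graph $G$, let
\[
Q(G)=J_{m,G}+(\text{monomials of $S$ whose support is a connected dominating set}),
\]
where the support of a monomial is that of its $\ZZ^V$-degree. Thus $Q(G)_a=S_a$ if $\supp a$ is a connected dominating set, and $Q(G)_a=(J_{m,G})_a$ otherwise. For $m=1$ we have $Q(G)=I_G$.

Suppose that $G$ is connected. By Lemma~\ref{degree}, the surjection $S/J_{m,G}\to S/P_\emptyset=R\#B$ is bijective in each multidegree with connected support. Hence $J_{m,G}=P_\emptyset\cap Q(G)$, and $Q(G)/J_{m,G}$ is mapped isomorphically onto $I_G\#B$. This gives an exact sequence
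\begin{equation}\label{first}
0\to I_G\#B\to S/J_{m,G}\to S/Q(G)\to 0.
\end{equation}

For $v\in V$, let $G_v$ be obtained from $G$ by joining any two neighbors of $v$. The analogue of the following lemma for the ideal $J_{m,G}$ is due to Ohtani \cite[Lemma~4.8]{O} for $m=2$, and to Kumar \cite[Theorem~3.2]{K} in general. Ideals attached to graphs on $V\setminus\{v\}$ are understood to be extended to $S$.

\begin{Lemma}\label{split}
Let $n\geq 2$ and $v\in V$. Put $Q'=Q(G_v)$ and $Q''=Q(G\setminus v)+\mm_v$. Then
\[
Q'\cap Q''=Q(G)\quad\text{and}\quad Q'+Q''=Q(G_v\setminus v)+\mm_v.
\]
\end{Lemma}

\begin{proof}
We compare the two sides in a multidegree $a$ with support $W$, using Lemma~\ref{degree}.

First let $v\in W$. Then $G[W]$ and $G_v[W]$ have the same components, and $W$ dominates $G$ if and only if it dominates $G_v$. So $Q'_a=Q(G)_a$. Since $(\mm_v)_a=S_a$, both equalities hold.

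In the remaining cases $v\notin W$, so that $(\mm_v)_a=0$. Suppose that $W\cap N(v)=\emptyset$. Then $W$ dominates neither $G$ nor $G_v$, and none of the added edges meets $W$. Hence
\[
Q(G)_a=Q'_a=(J_{m,G})_a\subseteq Q''_a=Q(G_v\setminus v)_a.
\]
Finally, suppose that $W\cap N(v)\neq\emptyset$. Then $v$ has a neighbor in $W$, so deleting $v$ from $G$ or from $G_v$ does not affect whether $W$ is a connected dominating set. As $G$ is a spanning subgraph of $G_v$, we get
\[
Q(G)_a=Q''_a\subseteq Q'_a=Q(G_v\setminus v)_a.
\]
In both cases the two equalities follow.
\end{proof}

The next proposition is what prevents cancellation in \eqref{first}.

\begin{Proposition}\label{vanishing}
Let $G$ be any graph with $n\geq 2$ vertices, and let $m\geq 1$. Then
\begin{enumerate}
\item[{\em(a)}] $H^j_\mm(S/Q(G))$ vanishes in weight $-1$ for every $j$;
\item[{\em(b)}] $\reg(S/Q(G))\leq n-2$.
\end{enumerate}
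\end{Proposition}

\begin{proof}
We use induction on $n$ and, for fixed $n$, on the number of non-edges.

If $G$ is complete, then $Q(G)=\mm$ and both claims are clear. Suppose that $G$ is a disjoint union of $c\geq 2$ complete graphs, of sizes $n_1,\ldots,n_c$. Then $Q(G)=J_{m,G}$, and $S/Q(G)$ is a tensor product over $\KK$ of $c$ Segre rings. Its local cohomology is the tensor product of those of the factors, so it lives in weights $\leq -c\leq-2$. Its regularity is $\sum_k(\min\{m,n_k\}-1)\leq n-c\leq n-2$.

In every other case some vertex $v$ has two non-adjacent neighbors, and $n\geq 3$. Lemma~\ref{split} gives the exact sequence
\[
0\to \frac{S}{Q(G)}\to\frac{S}{Q(G_v)}\oplus\frac{S}{Q(G\setminus v)+\mm_v}\to\frac{S}{Q(G_v\setminus v)+\mm_v}\to 0.
\]
The graph $G_v$ has fewer non-edges than $G$, while $G\setminus v$ and $G_v\setminus v$ have $n-1\geq 2$ vertices. So the induction hypothesis applies to all three. The long exact sequence of local cohomology gives (a). It also gives
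\[
\reg(S/Q(G))\leq\max\{n-2,\ n-3,\ (n-3)+1\}=n-2.\qedhere
\]
\end{proof}

It remains to describe the local cohomology of $I_G$. Part (a) below is a standard instance of Alexander duality.

\begin{Lemma}\label{duality}
Let $G$ be a connected graph with $n\geq 2$ vertices.
\begin{enumerate}
\item[{\em(a)}] $H^j_\nn(I_G)_a=0$ unless $a\leq 0$. If $a\leq 0$ has support $F$, then $\dim_\KK H^j_\nn(I_G)_a=\beta_{j-|F|,\,V\setminus F}$.
\item[{\em(b)}] If $\beta_{i,U}\neq 0$ and $U\neq V$, then $n-|U|\geq 2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The first assertion follows from Theorem~\ref{classical}(b) and the sequence $0\to I_G\to R\to R/I_G\to 0$. Let $a\leq 0$ have support $F$. The localization of $I_G$ at $t_W$ is one-dimensional in degree $a$ if $W$ is a connected dominating set containing $F$, and it is zero in that degree otherwise. Passing from $W$ to $V\setminus W$ identifies the degree $a$ part of the \v Cech complex, up to signs, with the augmented chain complex of $\Sigma_G|_{V\setminus F}$. Therefore $H^j_\nn(I_G)_a\cong\widetilde H_{n-j-1}(\Sigma_G|_{V\setminus F};\KK)$, and Theorem~\ref{classical}(a) applies.

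(b) For $m=1$, weight is the usual degree. So Proposition~\ref{vanishing}(a) gives $H^j_\nn(R/I_G)_{-1}=0$ for all $j$. Since $n\geq 2$, also $H^j_\nn(R)_{-1}=0$. Hence $H^j_\nn(I_G)_{-1}=0$ for all $j$. Now apply (a) with $a=-e_v$.
\end{proof}

With these preparations we can prove the theorem.

\medskip
{\it Proof of Theorem~\ref{main}:}
(a) Put $p=\pd\KK[\Sigma_G]$. The minimal primes of $I_G^\vee$ are the ideals $(t_v:v\in D)$, where $D$ is a minimal connected dominating set. The projective dimension is at least the height of each of them, so $p\geq\Gamma_c(G)\geq 1$.

In the multigraded minimal free resolution of $\KK[\Sigma_G]$, take a basis element in homological degree $p$, say of multidegree $U'\subseteq V$. Its image is non-zero. By minimality, the image involves a basis element of multidegree $U\subsetneq U'$. Thus $\beta_{p-1,U}\neq 0$ and $U\neq V$. Lemma~\ref{duality}(b) gives $n-|U|\geq 2$, and so $\rho_m(G)\geq(p-1)+2-1=p$.

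\medskip
(b) By \eqref{first} and Proposition~\ref{vanishing}(a), the natural map
\begin{equation}\label{iso}
H^j_\mm(I_G\#B)\longrightarrow H^j_\mm(S/J_{m,G})
\end{equation}
is bijective in weight $-1$ for every $j$.

Let $\beta_{i,U}\neq 0$ with $U\neq V$. Put $k=n-|U|$ and $d=-\max\{m,k\}$. There is a vector $a\leq 0$ with support $V\setminus U$ whose entries add up to $d$. So $H^{i+k}_\nn(I_G)_d\neq 0$, by Lemma~\ref{duality}(a). Since $m\geq 2$ and $d\leq -m$, the space $H^m_\bb(B)_d$ is non-zero in weight $-1$. Lemma~\ref{segre} and \eqref{iso} now show that $H^{i+k+m-1}_\mm(S/J_{m,G})_d\neq 0$. Therefore
\[
\reg(S/J_{m,G})\geq i+k+m-1-\max\{m,k\}=i+\min\{m,k\}-1,
\]
which is the lower bound.

For the upper bound, by \eqref{first} and Proposition~\ref{vanishing}(b) it suffices to prove that $\reg(I_G\#B)\leq\rho_m(G)$. Suppose that $H^j_\mm(I_G\#B)_d\neq 0$. If $d\geq 0$, then Lemmas~\ref{segre} and~\ref{duality}(a) force $d=0$ and $\beta_{j,V}\neq 0$. So $j+d\leq p\leq\rho_m(G)$, by part (a). If $d<0$, the same lemmas give $d\leq -m$ and a set $F$ with $1\leq k=|F|\leq -d$ such that $\beta_{i,V\setminus F}\neq 0$ for $i=j-m+1-k$. Then
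\[
j+d\leq i+k+m-1-\max\{m,k\}\leq\rho_m(G).
\]
This completes the proof.\qed

\section{Comparison of the $\vv$-number with the regularity}\label{vnumber}

We now turn to Conjecture~\ref{conj}. We use two standard facts. First, $\reg(S/J_{m,G})$ is additive over the connected components of $G$, because $S/J_{m,G}$ is the tensor product of the corresponding rings. Second, it does not increase when $G$ is replaced by an induced subgraph \cite[Proposition~8]{SK1}.

\begin{Theorem}\label{vreg}
Let $G$ be a graph and $m\geq 2$. Let $G_1,\ldots,G_s$ be the connected components of $G$ with at least two vertices. Then
\[
\vv(J_{m,G})\leq\vv_\emptyset(J_{m,G})\leq\sum_{k=1}^s\gamma_c(G_k)\leq\sum_{k=1}^s\Gamma_c(G_k)\leq\reg(S/J_{m,G}).
\]
In particular, Conjecture~\ref{conj} is true.
\end{Theorem}

\begin{proof}
The first and third inequalities hold by definition, and the last one follows from Theorem~\ref{main} and additivity.

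The second inequality is known from \cite{ASS,JS,SZ}, and we recall the argument. Choose a smallest connected dominating set $D_k$ in each $G_k$, and put $f=\prod_k\prod_{v\in D_k}x_{1v}$. A generator $g$ of $P_\emptyset$ is a $2$-minor on two vertices $u,w$ of some $G_k$. The set $D_k\cup\{u,w\}$ induces a connected graph, so $fg\in J_{m,G}$ by Lemma~\ref{degree}. On the other hand, $P_\emptyset$ is a prime ideal that contains $J_{m,G}$ and contains no variable. Hence $J_{m,G}:f=P_\emptyset$.
\end{proof}

For a connected non-complete graph, $\Gamma_c(G)$ is the invariant called $\operatorname{max-comp}(G)$ in \cite{ASS}, where $\operatorname{max-comp}(G)\leq\reg(S/J_G)$ was proved for chordal graphs. Theorem~\ref{vreg} removes the assumption of chordality. The bound improves by one if there is a \emph{simplicial} vertex, that is, a vertex whose neighbors form a clique.

\begin{Corollary}\label{simplicial}
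Let $G$ be a connected non-complete graph with a simplicial vertex, and let $m\geq 2$. Then
\[
\reg(S/J_{m,G})\geq\pd\KK[\Sigma_G]+1\geq\Gamma_c(G)+1.
\]
\end{Corollary}

\begin{proof}
Let $v$ be simplicial, and let $D$ be a connected dominating set containing $v$. Since $G$ is not complete, $D\neq\{v\}$, so $v$ has a neighbor $w\in D$. Every other neighbor of $v$ is adjacent to $w$. Thus $D\setminus\{v\}$ is a connected dominating set too.

It follows that $t_v$ divides no minimal generator of $I_G$, and hence none of $I_G^\vee$. So $\beta_{i,U}\neq 0$ implies $v\notin U$, and then $n-|U|\geq 2$ by Lemma~\ref{duality}(b). Taking $i=\pd\KK[\Sigma_G]$ gives $\rho_m(G)\geq i+1$, and Theorem~\ref{main} finishes the proof.
\end{proof}

In a tree with at least three vertices, the internal vertices form the unique minimal connected dominating set. So Corollary~\ref{simplicial} contains the bound of \cite{JNR} for trees and, when applied to an induced path, the bound of \cite{MM}. Theorem~\ref{vreg} can be much stronger than the latter. For example, join two copies of $K_r$, $r\geq 2$, by a perfect matching. All induced paths of this graph have length at most~$3$. But each copy of $K_r$ is a minimal connected dominating set, so $\reg(S/J_G)\geq r$.

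Theorem~\ref{vreg} is sharp: for the cycle $C_n$ with $n\geq 4$ one has $\vv_\emptyset(J_{C_n})=\gamma_c(C_n)=n-2$, and Theorem~\ref{maximal} below gives $\reg(S/J_{C_n})\leq n-2$.

Also, $P_\emptyset$ cannot be replaced by an arbitrary associated prime. Let $G=C_6$, with its vertices labeled cyclically, and write $f_{uv}=x_{1u}x_{2v}-x_{2u}x_{1v}$. Let $P$ be the minimal prime $\mm_{\{2,4,6\}}$ of $J_G$, and let $f$ be a form with $J_G:f=P$. As $J_G$ is radical, $f$ lies in every minimal prime except $P$. The minimal primes attached to the cut sets $\{4,6\}$, $\{2,6\}$ and $\{2,4\}$ become $(f_{13})$, $(f_{35})$ and $(f_{15})$ modulo $P$. So the residue of $f$ is a non-zero multiple of $f_{13}f_{35}f_{15}$, and $\vv_P(J_G)\geq 6>4=\reg(S/J_G)$. See \cite{KPT,L1} for more on the $\vv$-numbers of cycles.

\section{Further applications to related problems}\label{further}

We begin with the largest possible value of the regularity. If $G$ has $c$ connected components, then $\reg(S/J_{m,G})\leq n-c$, by \cite{MM} for $m=2$ and by \cite{K} in general. Equality holds if $m\geq n$ \cite{K}. For $m=2$ it holds only for disjoint unions of paths, as conjectured in \cite{MM} and proved in \cite{KS}. Jayanthan and Kumar \cite[Section~3]{JK} asked which graphs attain equality for a given $m$ with $2\leq m\leq n-1$. Recall that a \emph{cut point} is a vertex whose deletion increases the number of components.

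\begin{Theorem}\label{maximal}
Let $G$ be a graph with $n$ vertices and $c$ connected components, and let $m\geq 2$. Then the following are equivalent:
\begin{enumerate}
\item[{\em(a)}] $\reg(S/J_{m,G})=n-c$;
\item[{\em(b)}] each component of $G$ has at most $m$ vertices that are not cut points.
\end{enumerate}
\end{Theorem}

\begin{proof}
By additivity and the upper bound just recalled, we may assume that $G$ is connected. The case $n=1$ is trivial, so let $n\geq 2$.

If $\beta_{i,U}\neq 0$, then $i\leq|U|$ by Theorem~\ref{classical}(a). Hence
\[
i+\min\{m,n-|U|\}-1\leq n-1,
\]
with equality if and only if $i=|U|$ and $n-|U|\leq m$. By Theorem~\ref{main}(b), condition (a) is therefore equivalent to the existence of a set $U\neq V$ with $n-|U|\leq m$ and $\beta_{|U|,U}\neq 0$.

By Theorem~\ref{classical}(a), $\beta_{|U|,U}\neq 0$ if and only if $\Sigma_G|_U=\{\emptyset\}$. This says that $V\setminus\{u\}$ is not a connected dominating set for any $u\in U$, that is, $U$ consists of cut points. The set of all cut points is a proper subset of $V$. So a suitable $U$ exists exactly when (b) holds.
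\end{proof}

A connected graph with at most two vertices that are not cut points is a path. Thus the case $m=2$ is a new proof of the theorem of \cite{KS}.

\medskip
Next we consider the dependence on the field, and we take $m=2$ from now on. It is known that individual Betti numbers of $J_G$ can depend on $\chara\KK$; see \cite[Example~7.6]{BMS}. To treat the regularity we need a matching upper bound, and we obtain one for split graphs. Every connected non-complete split graph has the form below, with $C$ a clique of maximum size.

\begin{Theorem}\label{splitgraph}
Suppose that $V=C\sqcup Y$, where $C$ is a clique of $G$ and $Y\neq\emptyset$ is an independent set with $\emptyset\neq N(w)\subsetneq C$ for all $w\in Y$. For $Y'\subseteq Y$, let $L_{Y'}=(t_{N(w)}:w\in Y')\subset R_C=\KK[t_v:v\in C]$. Then
\[
\reg(S/J_G)=1+\max_{Y'\subseteq Y}\pd(R_C/L_{Y'}).
\]
\end{Theorem}

\begin{proof}
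Let $p$ be the maximum on the right. It is attained at some $Y'\neq\emptyset$. Put $H=G[C\cup Y']$. No single vertex of $Y'$ dominates $H$. Hence a set is a connected dominating set of $H$ if and only if it meets $N(w)$ for every $w\in Y'$. So $I_H^\vee$ is generated by $L_{Y'}$. The graph $H$ is connected and not complete, and the vertices of $Y'$ are simplicial. Corollary~\ref{simplicial}, applied to this induced subgraph, gives $\reg(S/J_G)\geq p+1$.

For the reverse inequality we filter $S/J_G$. For $a\in\NN^V$, let
\[
Z(a)=\{w\in Y: N(w)\cap\supp a=\emptyset\}.
\]
List the subsets $Z_1,\ldots,Z_r$ of $Y$ so that $Z_j\subseteq Z_k$ implies $j\leq k$. Let $E_k$ be the sum of the spaces $(S/J_G)_a$ with $Z(a)\in\{Z_1,\ldots,Z_k\}$. Since $Z(a+b)\subseteq Z(a)$, we get a chain of submodules $0=E_0\subseteq\cdots\subseteq E_r=S/J_G$. It suffices to show that each non-zero quotient $E_k/E_{k-1}$ has regularity at most $p+1$.

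Fix $k$, and put $Z=Z_k$, $T=\bigcup_{w\in Z}N(w)$ and $V'=V\setminus(Z\cup T)$. Let $P$ be the sum of $\mm_T$ and the binomial edge ideal of the complete graph on $V'$. Then $J_G\subseteq P$, and we consider the natural map $E_k\to S/P$.

If $Z(a)=Z_j$ with $j<k$, then $Z\not\subseteq Z(a)$. So $\supp a$ meets $T$, and $(S/P)_a=0$. If $Z(a)=Z$, then $\supp a$ avoids $T$. In $G[\supp a]$, the vertices lying in $Z$ are then isolated, and the remaining vertices, if any, form one component. So $(J_G)_a=P_a$, by Lemma~\ref{degree}. Thus $E_k/E_{k-1}$ is isomorphic to the sum of the spaces $(S/P)_a$ with $Z(a)=Z$. In other words,
\[
E_k/E_{k-1}\cong\KK[x_{1w},x_{2w}:w\in Z]\otimes_\KK(I\#B),
\]
where
\[
I=\bigcap_{w\in Y\setminus Z}(t_v:v\in N(w)\setminus T)\subseteq R'=\KK[t_v:v\in V'].
\]

If $V'=\emptyset$, this module has regularity $0$. So assume that $V'\neq\emptyset$ and $I\neq 0$. Lemma~\ref{segre} with $m=2$ gives $\reg(I\#B)\leq\reg I+1$. If $Z=Y$, then $I=R'$ and $\reg I=0$. Otherwise, the generators of $I^\vee$ are obtained from those of $L_{Y\setminus Z}$ by setting $t_v=1$ for $v\in T$. This operation amounts to a localization, so it does not increase the projective dimension. By Theorem~\ref{classical}(c),
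\[
\reg I=\pd(R'/I^\vee)\leq\pd(R_C/L_{Y\setminus Z})\leq p,
\]
as required.
\end{proof}

We apply this to variants of Reisner's example of the real projective plane.

\begin{Corollary}\label{characteristic}
For every integer $q\geq 2$ there are a connected split graph $G$ and an integer $s$ such that
\[
\reg(S/J_G)=\begin{cases}s-1&\text{if $\chara\KK$ is a prime dividing $q$},\\ s-2&\text{otherwise}.\end{cases}
\]
For $q=2$, one can take $s=6$ and a graph with $16$ vertices.
\end{Corollary}

\begin{proof}
Attach a disc to a circle along the map $z\mapsto z^q$, and triangulate the resulting space. This gives a connected two-dimensional complex with $H_1\cong\ZZ/q\ZZ$ and $H_2=0$ over $\ZZ$. Its vertex links are connected, since each point of the space has a neighborhood that is a disc or a union of $q$ half-discs along their diameter.

If two non-adjacent vertices $u,w$ have a common neighbor $v$, add the edge $\{u,w\}$ and the triangle $\{u,v,w\}$. This preserves the homotopy type and keeps all vertex links connected. Repeating this step, we reach a two-dimensional complex $\Delta$ with the same properties and with complete $1$-skeleton. Let $C$ be its vertex set, and put $s=|C|$; note that $s\geq 4$.

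Let $G$ consist of the clique $C$ together with one new vertex $w$ for each $3$-subset of $C$ that is not a face of $\Delta$, with $N(w)$ equal to that subset. Let $Y$ be the set of new vertices. It is non-empty because $H_1(\Delta;\ZZ)\neq 0$.

For $Y'\subseteq Y$, let $\Delta'$ be the complex with Stanley--Reisner ideal $L_{Y'}$. It contains $\Delta$ and has the same $1$-skeleton. Hence $\Delta'$ and its vertex links are connected, every edge lies in a triangle, and $H_1(\Delta';\KK)$ is a quotient of $H_1(\Delta;\KK)=\KK/q\KK$. By Theorem~\ref{classical}(b), we have $\depth\KK[\Delta']\geq 2$, and $\depth\KK[\Delta']\geq 3$ if and only if $H_1(\Delta';\KK)=0$.

For $Y'=Y$ we have $\Delta'=\Delta$, since $H_2(\Delta;\ZZ)=0$ rules out the boundary of a tetrahedron in $\Delta$. Moreover, $\dim\KK[\Delta]=3$. So the least depth over all $Y'$ is $2$ if $q=0$ in $\KK$, and it is $3$ otherwise. The formula now follows from Theorem~\ref{splitgraph} and the Auslander--Buchsbaum formula.

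For $q=2$, take for $\Delta$ the six-vertex triangulation of the real projective plane. It has complete $1$-skeleton and contains $10$ of the $20$ possible triangles.
\end{proof}

Finally, the discrepancy between two characteristics is unbounded, even for connected graphs. By \cite[Theorem~2.1]{SK}, the join $G_1*G_2$ of two graphs that are not both complete satisfies
\[
\reg(J_{G_1*G_2})=\max\{\reg(J_{G_1}),\reg(J_{G_2}),3\}.
\]
Let $G$ be the join of a single vertex with $k$ disjoint copies of the above graph on $16$ vertices. Then $\reg(S/J_G)$ equals $5k$ in characteristic $2$, and $4k$ in every other characteristic.

\end{document}
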